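\documentclass[aip,cha,reprint,amssymb,amsmath]{revtex4-1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textit{Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Exact Energy Distribution in the Spring Pendulum: Weak and Strong Coupling Without Ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The energy of a spring pendulum can be split into spring, pendulum and coupling terms. Their averages have been mapped numerically as functions of the total energy $E_T$ and the squared frequency ratio $f$. We obtain the averages over the Liouville measure exactly, for all parameters and with no assumption on the dynamics. We prove that, for every $f$, the average coupling energy changes sign exactly once, so that it vanishes on a single smooth curve. We also prove that the normalized coupling equals $1/2$ at $E_T=0$ and reaches the value $1$ at some point of the parameter space. For a stiff spring at low energy, we determine the infinite time average of the coupling energy on every trajectory. Finally, we treat initial conditions spread over a Poincar\'e section. We bound the difference between their averages and the Liouville ones, and we replace the empirical law for the weak coupling curve near the origin by $f\sim(18/77)E_T^2$.
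\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

When oscillators interact nonlinearly, a basic question is how much energy each of them holds in the long run. The question arises for oscillator chains \cite{Ford}, plasma waves \cite{Sagdeev} and mechanical devices \cite{Tondl}. Perturbation theory answers it for small amplitudes, and statistical mechanics answers it for ergodic motion. Systems with few degrees of freedom usually fall in neither class, because regular and chaotic trajectories share the same energy surface.

The spring pendulum is a standard example. It has an autoparametric resonance at low energy \cite{Vitt} and an order-chaos-order transition at higher energies \cite{Weele,Anurag}. De Sousa, Marcus, Caldas and Viana \cite{Sousa18} split its energy into spring, pendulum and coupling terms, and averaged these terms along many trajectories started on a Poincar\'e section. They observed that the normalized coupling equals $1/2$ at zero total energy, that it comes close to $1$ in part of the parameter space, and that it vanishes along a curve, which they fitted by
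\begin{equation}\label{fit}
f=0.19E_T^2+0.054E_T-0.0034 .
\end{equation}

Later work related the rates of energy exchange to the homoclinic tangle \cite{Sousa22}. Recently, Moraes and G\"unther \cite{Moraes} showed how strongly a phase portrait depends on the chosen section. Tarigo, Stari, Leonel and Marti \cite{Tarigo} then mapped the three terms over the parameter plane by sampling the whole energy surface. All these results on the energy distribution are numerical. To our knowledge, there is no formula for the averages, no proof of the observed features, and no estimate of their dependence on the sampling.

In this paper, we address these three points. We compute the averages over the Liouville measure for all parameters (Theorem~\ref{th:exact}). We prove that the average coupling vanishes on exactly one curve (Theorem~\ref{th:weak}), and we establish the two strong coupling features (Theorem~\ref{th:strong}). For stiff springs at low energy we find the average on each trajectory (Theorem~\ref{th:single}). This result and a comparison inequality (Theorem~\ref{th:section}) give exact statements for the sampling of Ref.~\onlinecite{Sousa18}.

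Our tools are classical. Microcanonical integrals have been used for multiple pendulums in Refs.~\onlinecite{Konishi,Haham}. Adding a time derivative to an observable is the auxiliary function method \cite{Tobasco}. The link between section and volume averages goes back to Kac \cite{Kac,Meiss}, and the control of infinite times comes from Moser's twist theorem \cite{Moser,Siegel}.

Section~\ref{sec:model} describes the system, and Section~\ref{sec:energy} defines the energy terms and their averages. Section~\ref{sec:results} contains the results and proofs, first for single trajectories and then for ensembles. Section~\ref{sec:concl} gives the conclusions.

\section{The Spring Pendulum}
\label{sec:model}

A mass $m$ hangs from a spring of stiffness $k$ and natural length $l_0$, and moves in a vertical plane. As in Ref.~\onlinecite{Sousa18}, the units of length, time and energy are $l=l_0+mg/k$, $\sqrt{m/k}$ and $kl^2$, and $f=mg/kl$. We allow $0<f\leq1$, where $f=1$ means $l_0=0$. Let $r$ be the distance to the pivot and $\theta$ the angle from the downward vertical. We write $x=r\sin\theta$, $z=r\cos\theta$, $p=\dot r$, $v=p_\theta/r$ and
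\begin{equation}
a=1-f,\qquad b=a+f\cos\theta\in[1-2f,1].
\end{equation}
The total energy is
\begin{equation}\label{H}
E_T=K+\tfrac12(r-a)^2-fz=E_{\min}+K+U,
\end{equation}
where $K=(p^2+v^2)/2$, $E_{\min}=f^2/2-f$ and
\begin{align}
U&=\tfrac12(r-1)^2+fr(1-\cos\theta)\nonumber\\
&=\tfrac a2(r-1)^2+\tfrac f2\left[x^2+(z-1)^2\right].\label{U}
\end{align}
We denote by $\eps=E_T-E_{\min}>0$ the energy above equilibrium. The equations of motion are
\begin{equation}\label{eom}
\begin{aligned}
\dot r&=p,&\quad \dot p&=v^2/r-(r-b),\\
\dot\theta&=v/r,&\quad \dot v&=-pv/r-f\sin\theta .
\end{aligned}
\end{equation}

The mass is confined to the region $D=\{U<\eps\}$, of area $A(\eps)$. By (\ref{U}), $D$ contains the disk of radius $\sqrt{2\eps}$ around the equilibrium, so
\begin{equation}\label{area}
A\geq2\pi\eps .
\end{equation}
For $\eps\geq1/2$ the mass can reach the pivot, where the force is discontinuous if $f<1$. The phase space flux through a circle around the pivot tends to zero with its radius. Hence such trajectories have measure zero, and we disregard them.

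\section{Energy distribution}
\label{sec:energy}

\subsection{Spring, pendulum and coupling energy terms}

In our variables, the three terms of Ref.~\onlinecite{Sousa18} are
\begin{align}
E_S&=E_{\min}+\tfrac12p^2+\tfrac12(r-1)^2,\label{ES}\\
E_P&=\tfrac12r^2v^2-f\cos\theta,\label{EP}\\
E_C&=\tfrac12v^2(1-r^2)+fW,\label{EC}
\end{align}
with
\begin{equation}
W=1+(r-1)(1-\cos\theta)=r-z+\cos\theta .
\end{equation}
They add up to $E_T$. The normalized coupling $n_C$ is the modulus of the average of $E_C$, divided by the sum of the moduli of the three averages. This is how we read the normalization in Ref.~\onlinecite{Sousa18}. Only our statements about $n_C$ depend on this reading.

\subsection{Time and ensemble averages}

We write $\overline G$ for the infinite time average of a bounded observable $G$ along a trajectory. It exists almost everywhere by Birkhoff's theorem.

The Liouville measure on the energy surface is $dA\,d\phi$, where $\phi$ is the direction of the velocity. Thus the position is uniform in $D$, and $p^2$ and $v^2$ both average to $K=\eps-U$ at each position. We denote the normalized average by $\av G$. The measure is invariant, so averaging $G$ first over any time window and then over the initial conditions gives $\av G$ again. In particular $\av{\overline G}=\av G$, whether or not the motion is ergodic.

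Reference~\onlinecite{Sousa18} spreads the initial conditions evenly over the section $\Sigma=\{z=1,\ \dot z<0\}$. We write $[G]$ for the average of $\overline G$ over $\Sigma$ with respect to the area $dx\,dp_x$. This is the limit of that procedure for many trajectories and long times. In general $[G]\neq\av G$.

\section{Results and discussion}
\label{sec:results}

\subsection{Single trajectories}

Our first result holds for every trajectory, and therefore for any sampling.

\begin{theorem}\label{th:single}
(i) If $E_T\leq0$, then $E_S\leq E_T$ and $E_C>0$ at all times.

(ii) Let $u_0=p_\theta(0)/\sqrt{2\eps}$. As $(\eps,f)\to(0,0)$,
\begin{equation}\label{single}
\overline{E}_C=f+E_T^2\,(3u_0^2-7u_0^4)+o(f+E_T^2),
\end{equation}
uniformly over all trajectories. If the time average does not exist, (\ref{single}) holds for its upper and lower limits.
\end{theorem}

\pf (i) We have $E_T-E_S=v^2/2+fr(1-\cos\theta)\geq0$. For $E_T\leq0$, Eq.~(\ref{H}) gives $\cos\theta\geq0$, and $\eps\leq f(1-f/2)\leq1/2$. If $r\leq1$, then $W\geq r$ and $E_C\geq fr>0$. If $r>1$, then $W\geq1$, $r\leq2$ and
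\begin{align*}
\tfrac12v^2(r^2-1)&\leq3(r-1)\left[\eps-\tfrac12(r-1)^2\right]\\
&\leq3(2\eps/3)^{3/2}\leq 3f/4 .
\end{align*}
The last step uses $f(1-f/2)^3\leq27/128$. Thus $E_C\geq f/4$ there.

(ii) Equations (\ref{eom}) give the identity
\begin{equation*}
E_C=fW+v^2(U+p^2-v^2)+2fxpv+\frac{d}{dt}(rpv^2).
\end{equation*}
Put $\delta=\sqrt{2\eps}$ and $\lambda=f/\delta^2$. Since $|p|,|v|,|r-1|\leq\delta$,
\begin{equation}\label{aux}
\overline E_C=f+\overline{v^2(U+p^2-v^2)}+O(f\delta).
\end{equation}
If $\lambda$ stays bounded away from zero, both the second term and $E_T^2$ are $O(f^2)$, and (\ref{single}) follows. Passing to subsequences, we may therefore assume $\lambda\to0$. Then $E_T/\eps\to1$.

Set $r=1+\delta\xi$, $p=\delta\zeta$ and $p_\theta=\delta u$. The equations become
\begin{equation}\label{scaled}
\begin{gathered}
\dot\xi=\zeta,\qquad \dot\zeta=-\xi+\delta u^2/r^3-\delta\lambda(1-\cos\theta),\\
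\dot\theta=\delta u/r^2,\qquad \dot u=-\delta\lambda r\sin\theta,\\
\xi^2+\zeta^2+u^2/r^2+2\lambda r(1-\cos\theta)=1 .
\end{gathered}
\end{equation}
We claim that $u(t)-u_0\to0$, uniformly in $t$ and in the trajectory.

We use Moser's small twist theorem \cite{Moser,Siegel}. Consider a map $(\theta,Y)\mapsto(\theta+\gamma Y+F_1,\,Y+F_2)$ of an annulus of unit width, real analytic on a fixed complex neighborhood. Suppose that every closed curve $Y=Y(\theta)$ meets its image. There is a constant $c_0>0$, independent of $\gamma\in(0,1]$, such that if $|F_1|+|F_2|<c_0\gamma$ on that neighborhood, then the annulus contains an invariant curve that encircles it.

Fix an integer $j$, and divide $|u|\leq1-1/j$ into bands of width $1/j$. In these bands $\xi^2+\zeta^2$ is bounded away from zero for small $\delta$ and $\lambda$. So the surface $\zeta=0$, $\xi>0$ is crossed transversally at time intervals close to $2\pi$. Its return map is analytic in $(\theta,u,\delta,\lambda)$, including at $\delta=\lambda=0$. By (\ref{scaled}), it has the form
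\begin{equation*}
\theta_1=\theta+2\pi\delta u+O(\delta^2+\delta\lambda),\qquad u_1=u+O(\delta\lambda)
\end{equation*}
on a complex neighborhood independent of $\delta$ and $\lambda$. The map preserves the Poincar\'e invariant $\oint p_\theta\,d\theta$, so it has the intersection property. Moser's theorem, with $Y=ju$ and $\gamma=2\pi\delta/j$, gives an invariant curve in every band when $\delta$ and $\lambda$ are small.

The return map is injective and close to the identity, so it cannot carry a point across one of these curves. If $u$ varied by more than $7/j$ along a trajectory, it would traverse three consecutive bands in steps of size $O(\delta\lambda)$. It would then cross the curve in the middle band, which is impossible. Since $j$ is arbitrary, the claim follows.

Finally, $d(\xi\zeta)/dt=\zeta^2-\xi^2+O(\delta)$ and $\xi^2+\zeta^2=1-u_0^2+o(1)$. So $\xi^2$ and $\zeta^2$ both average to $(1-u_0^2)/2+o(1)$. Also $U=\delta^2[\xi^2/2+o(1)]$ and $v^2=\delta^2[u_0^2+o(1)]$. The second term of (\ref{aux}) is therefore
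\begin{equation*}
\delta^4\left\{u_0^2\left[\tfrac34(1-u_0^2)-u_0^2\right]+o(1)\right\},
\end{equation*}
which gives (\ref{single}) because $\delta^4=4\eps^2$. \epf

On $|u_0|\leq1$, the minimum of $3u_0^2-7u_0^4$ is $-4$. It is attained by launching the mass horizontally from equilibrium. Hence, for any $C>4$ and sufficiently near the origin of the parameter space, all trajectories have positive average coupling when $f\geq CE_T^2$. The constant $4$ cannot be lowered.

\subsection{Phase space statistics}

The Liouville averages can be computed because $K$ is quadratic along each ray from the pivot:
\begin{equation}\label{ray}
2K=s^2-(r-b)^2,\quad s=\sqrt{b^2+c},\quad c=2\eps-1 .
\end{equation}
Let $R=b+s$. For $c>0$, each ray meets $D$ in $0<r<R$. For $c\leq0$, only the rays with $b>\sqrt{-c}$ meet $D$, and they do so in $b-s<r<R$.

\begin{theorem}\label{th:exact}
For all $\eps>0$ and $0<f\leq1$, we have $A=\int\sigma_0\,d\theta$ and
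\begin{equation}\label{exact}
\begin{gathered}
\av{E_S}=E_{\min}+\frac1A\int\sigma_S\,d\theta,\quad
\av{E_P}=\frac1A\int\sigma_P\,d\theta,\\
\av{E_C}=E_T-\av{E_S}-\av{E_P}.
\end{gathered}
\end{equation}
The integrals run over the rays that meet $D$. For $c\leq0$,
\begin{equation}\label{low}
\begin{aligned}
\sigma_0&=2bs,\\
\sigma_S&=b(1-b)^2s+\tfrac23(2b-1)s^3,\\
\sigma_P&=\tfrac13b^3s^3+\tfrac15bs^5-2b(b-a)s,
\end{aligned}
\end{equation}
and for $c>0$,
\begin{equation}\label{high}
\begin{aligned}
\sigma_0&=\tfrac12R^2,\\
\sigma_S&=\tfrac3{16}R^4-\tfrac1{12}(b+4)R^3+\tfrac14R^2,\\
\sigma_P&=\tfrac1{48}R^6-\tfrac1{40}bR^5-\tfrac12(b-a)R^2 .
\end{aligned}
\end{equation}
\end{theorem}

\pf Averaging over $\phi$ turns $E_S-E_{\min}$ into $K/2+(r-1)^2/2$, and $E_P$ into $Kr^2/2-(b-a)$. Insert (\ref{ray}) and integrate these polynomials against $r\,dr$ along the ray. For $c>0$, eliminate $c$ by $c=R^2-2bR$. \epf

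Since $|d\theta|=|db|/\sqrt{(1-b)(b-1+2f)}$, the integrals in (\ref{exact}) are elementary terms plus complete elliptic integrals for the quartic $(b^2+c)(1-b)(b-1+2f)$. They depend only on the potential, and not on the fraction of chaotic trajectories.

Two limits follow directly. For large $\eps$ we have $R=\sqrt{2\eps}+O(1)$, so
\begin{equation}\label{large}
\av{E_S}\simeq\tfrac34\eps,\qquad \av{E_P}\simeq-\av{E_C}\simeq\tfrac16\eps^2,
\end{equation}
with relative errors $O(\eps^{-1/2})$, uniformly in $f$. Hence $n_C\to1/2$. For $4f\leq\eps\leq1/2$ we have $b=1+O(f)$ and $s^2=2\eps+O(f)$, and (\ref{low}) gives
\begin{equation}\label{small}
\av{E_C}=f-\tfrac25\eps^2+O(f\eps).
\end{equation}

To control the signs between these limits, define
\begin{equation*}
Q=\tfrac12\av{K(r^2-1)},\quad\text{so that}\quad\av{E_C}=f\av W-Q .
\end{equation*}

\begin{lemma}\label{lem}
For all parameters, $\av W=\av{r-1+b}$ and
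\begin{gather}
\av K\leq\tfrac23\eps,\qquad Q\leq\tfrac25\eps^2,\label{KQ}\\
\av W\geq\max\left\{1-f,\ 1-\sqrt{2\eps},\ 1-\frac1{6\eps}\right\}.\label{Wb}
\end{gather}
\end{lemma}

\pf Let $\mathbf q=(x,z)$. The fields $K^2\mathbf q$, $K\mathbf e_z$ and $K\mathbf q/r$ vanish on the boundary of $D$, so their divergences have zero average. Since $\mathbf q\cdot\nabla K=r(b-r)=K-\eps+(1-r^2)/2$, we obtain
\begin{equation}\label{virial}
\begin{gathered}
Q=\av{K(2K-\eps)},\qquad \av z=f+a\av{\cos\theta},\\
\av r=\av{K/r+b}.
\end{gathered}
\end{equation}
The second identity gives $\av W=\av{r-1+b}$.

On each ray, $\partial_\eps\ln\sigma_0$ equals $1/s^2$ for $c<0$ and $2/(Rs)$ for $c>0$. Both are at least $1/(2\eps)$, since $R\leq2s$ for $c>0$ and $s^2\leq2\eps$. So $A(\eps)/\sqrt\eps$ is nondecreasing. The distribution function of $U/\eps$ is thus $F(t)=A(t\eps)/A(\eps)=\sqrt t\,\chi(t)$, with $\chi$ nondecreasing and $\chi\leq1$. Integrating by parts,
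\begin{equation}\label{FQ}
\av K=\eps\int_0^1F\,dt,\qquad Q=\eps^2\int_0^1(3-4t)F\,dt .
\end{equation}
The first integral is at most $2/3$. The second does not decrease if $\chi(t)$ is replaced by $\chi(3/4)$, so it is at most $2/5$. This proves (\ref{KQ}).

A circle of radius $r$ around the pivot meets $D$ in an arc $|\theta|<\alpha$, with $\alpha\leq\pi$. On this arc the mean of $\cos\theta$ is $\sin\alpha/\alpha\geq0$, and $K/r\geq f(\cos\theta-\cos\alpha)$. Hence
\begin{equation*}
\int_{-\alpha}^{\alpha}\left(\frac Kr+b-1\right)d\theta\geq2f\left[2\sin\alpha-\alpha(1+\cos\alpha)\right].
\end{equation*}
The right side is nonnegative because $\tan(\alpha/2)\geq\alpha/2$. By (\ref{virial}), $\av r\geq1$, and so $\av W\geq\av b\geq1-f$.

For the other two bounds we use $W-1=(r-1)(1-\cos\theta)$. On each arc the mean of $1-\cos\theta$ lies in $[0,1]$, and $|r-1|\leq\sqrt{2\eps}$. This gives the second bound. On each ray, $\int(r-1)\,r\,dr\geq-1/6$. Therefore $A\av{W-1}\geq-\pi/3$, and (\ref{area}) gives the third. \epf

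\subsection{Weak coupling}

We now show that $n_C$ vanishes on a single curve.

\begin{theorem}\label{th:weak}
For each $f\in(0,1]$ there is an energy $E_0(f)$ such that $\av{E_C}>0$ for $E_T<E_0(f)$ and $\av{E_C}<0$ for $E_T>E_0(f)$. The zero is simple, $E_0$ is continuously differentiable, and $E_0(f)=\sqrt{5f/2}+O(f)$ as $f\to0$.
\end{theorem}

\pf Let $N(\eps)=A\av{E_C}$ and
\begin{equation*}
\eps_1=\begin{cases}\min(4f,1/2),&f\leq1/4,\\ \min(2f,1),&f\geq1/4.\end{cases}
\end{equation*}
We show that $N$ is positive up to $\eps_1$ and strictly concave beyond it.

\textit{Positivity.} If $f\leq1/4$, then $\frac25\eps_1^2<f(1-f)$, and Lemma~\ref{lem} gives $N>0$ on $(0,\eps_1]$. If $f\geq1/4$ and $\eps\leq\eps_1$, then $\eps\leq2f$ gives $\av{E_C}\geq f(\av W-4\eps/5)$. For $\eps\leq1/4$ this is positive because $1-\sqrt{1/2}>1/5$. For $1/4\leq\eps\leq1$ it is positive because the concave function $1-1/(6\eps)-4\eps/5$ is positive at both endpoints.

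\textit{Concavity.} By Lemma~\ref{lem}, $N=\int n\,d\theta$, where
\begin{equation*}
n=\int\left[f(r-1+b)-\tfrac12K(r^2-1)\right]r\,dr
\end{equation*}
is taken along the ray. Primes denote $\partial_\eps$. We have $K'=1$ and $s'=1/s$, and $K$ vanishes at the moving endpoints. Differentiating twice,
\begin{equation}\label{npp}
-n''=\begin{cases}
\dfrac{R(R^2-1)}{2s}-fB,&c>0,\\[2mm]
\dfrac{b(3s^2-1+b^2)}{s}-2fB,&c<0,
\end{cases}
\end{equation}
where
\begin{equation*}
B=\frac1s+\frac{b(1-2b)}{s^3}.
\end{equation*}
For $b>0$, $n'$ is continuous at $c=0$, since the inner endpoint contributes a term proportional to $b-s$. Let $\M$ denote the mean over $\theta\in[0,2\pi]$, so that $\M[b^2]=a^2+f^2/2$. Three cases cover the range $\eps\geq\eps_1$.

(a) $f\leq1/8$ and $4f\leq\eps<1/2$. Here $b\geq3/4$, $1-b^2\leq4f$ and $s^2\geq4f$. So all rays meet $D$, and $B\leq1/s$. By (\ref{npp}), $-n''\geq(6f-2f)/s>0$.

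(b) $f\leq1/2$ and $\eps\geq\max(1/2,2f)$. Here $b\geq0$ and $c\geq\max(0,4f-1)$. Hence $s^2\geq(1-2f)^2+4f-1=4f^2$. Thus $s\geq2f\geq1-b$, and $R\geq1$. From $(1-3b)^2\geq0$ we get $b(1-2b)\leq(1-b)^2/4\leq s^2/4$, and so
\begin{equation*}
fB\leq\frac{5f}{4s}\leq\frac58 .
\end{equation*}
On the other hand, $R\geq s$ and $R^2=2b^2+c+2bs\geq4b^2+c$. Therefore
\begin{align*}
\M\left[\frac{R(R^2-1)}{2s}\right]&\geq\frac{4\M[b^2]+4f-2}{2}\\
&=3f^2-2f+1\geq\frac23 .
\end{align*}
Since $2/3>5/8$, we have $N''<0$.

(c) $f\geq1/2$ and $\eps\geq1$. Here $c\geq1\geq b^2$. The even and odd parts of $-n''$ in $b$ are
\begin{align*}
J_+&=\frac{4b^2+c-1}{2}-\frac{f(c-b^2)}{s^3},\\
J_-&=\frac bs\left(\frac{4b^2+3c-1}{2}-\frac f{s^2}\right).
\end{align*}
For $b\geq0$, both factors of $J_-$ are nonnegative and nondecreasing. So $J_-$ is odd and nondecreasing. As $b$ is distributed symmetrically around $a\geq0$, it follows that $\M[J_-]\geq0$. Next, $f(c-b^2)/s^3<1-b^2/c$ for almost every $\theta$, and $\M[b^2]\geq1/3$. Thus
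\begin{equation*}
\M[J_+]>\frac{2+1/c}{3}+\frac{c-3}{2}=\frac{(c-1)(3c-2)}{6c}\geq0,
\end{equation*}
and again $N''<0$.

\textit{Conclusion.} By (\ref{large}), $N<0$ for large $\eps$. Positivity and strict concavity then give exactly one zero, at which $N'<0$. For $\eps>\eps_1$, $s$ is locally bounded away from zero, and $N$ is continuously differentiable in $(\eps,f)$. The implicit function theorem gives the regularity of $E_0$, and (\ref{small}) gives its behavior as $f\to0$. \epf

At $f=1$, $D$ is a disk of radius $d=\sqrt{2\eps}$. Then $F(t)=t$, and (\ref{FQ}) gives $\av K=\eps/2$ and $Q=\eps^2/6$. For $d\geq1$, integration along the rays, with $s=\sqrt{d^2-\sin^2\theta}$, gives
\begin{equation}\label{disk}
\begin{aligned}
\av r&=\frac{2}{3d^2}\,\M[s(d^2+3-4\sin^2\theta)],\\
\av{\cos\theta}&=\frac2{d^2}\,\M[s\cos^2\theta].
\end{aligned}
\end{equation}
Expanding $s$ in $\av{E_C}=\av r+\av{\cos\theta}-1-Q$, we find the convergent series
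\begin{equation*}
\av{E_C}=-\frac{d^4}{24}+\frac{2d}3-1+\frac3{2d}-\frac5{32d^3}-\frac7{384d^5}-\cdots .
\end{equation*}
The displayed terms vanish at $d\approx2.304$, so $E_0(1)\approx2.154$. The fit (\ref{fit}) gives $2.16$ at $f=1$. The comparison is meaningful because the two samplings coincide there, as Theorem~\ref{th:section} will show.

\subsection{Strong coupling}

The value $n_C=1$ requires two averages to vanish together. We show that this does happen, and we also explain the value $1/2$ found at zero energy.

\begin{theorem}\label{th:strong}
(i) For $E_T\leq0$, both $\av{E_S}$ and $\av{E_P}$ are negative, and $n_C=\av{E_C}/(2\av{E_C}-E_T)$. In particular, $n_C=1/2$ at $E_T=0$ for every $f$.

(ii) There are $E_T>0$ and $0<f<1$ with $\av{E_S}=\av{E_P}=0$, and hence $n_C=1$.
\end{theorem}

\pf (i) The proof of Theorem~\ref{th:single}(i) gives $\av{E_S}<E_T\leq0$ and $\av{E_C}>0$. It also shows that all the arcs in $D$ have $\alpha\leq\pi/2$, so $\av{\cos\theta}\geq2/\pi$. Using (\ref{KQ}) and $\eps\leq\min(f,1/2)$,
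\begin{equation*}
\av{E_P}=\tfrac12\av K+Q-f\av{\cos\theta}\leq f\left(\frac13+\frac15-\frac2\pi\right)<0 .
\end{equation*}
The formula for $n_C$ follows from these signs.

(ii) Put $\eps=\kappa f$. We follow the continuous vector $(\av{E_S},\av{E_P})$ around the rectangle $1/2\leq\kappa\leq9$, $f_0\leq f\leq1$, with $f_0$ small.

\textit{Side $\kappa=1/2$.} Here $E_T\leq0$, so both components are negative.

\textit{Side $\kappa=9$.} On each ray, $K$ is concave on an interval $[r_1,r_2]$ that contains $r=1$, and $K\geq7f$ at $r=1$. So $K$ lies above the triangle of height $7f$ with base $[r_1,r_2]$ and apex over $r=1$. Its centroid is at $r=(1+L)/3$, where $L=r_1+r_2\geq1$. By Jensen's inequality, the means of $K$ and $Kr^2$ with weight $r\,dr$ are at least $7f(1+L)/(3L)$ and $7f(1+L)^3/(27L)$. Hence $\av K\geq7f/3$ and $\av{Kr^2}\geq56f/27$. This gives $\av{E_S}\geq f/6$ and $\av{E_P}\geq f/27$.

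\textit{Side $f=f_0$.} Let $t=1-\cos\theta$. As $f\to0$ we have $s^2=2f(\kappa-t)+O(f^2)$, and (\ref{low}) gives, uniformly in $\kappa$,
\begin{equation*}
\frac{\av{E_S}}f\to\frac{2(\kappa-\mu)}3-1,\qquad\frac{\av{E_P}}f\to\frac{\kappa+2\mu}3-1 .
\end{equation*}
Here $\mu(\kappa)$ is the mean of $t$ for the weight $\sqrt{(\kappa-t)/[t(2-t)]}$ on $0<t<\min(\kappa,2)$. Multiplying a weight by an increasing function raises the mean. The weight $\sqrt{(\kappa-t)/t}$ has mean $\kappa/4$, so $\mu>\kappa/4$ for $\kappa\leq2$. In the same way, $\mu\geq\mu(2)=2/3$ for $\kappa\geq2$. Therefore, if $f_0$ is small, $\av{E_S}<0$ for $\kappa\leq2$ and $\av{E_P}>0$ for $\kappa\geq2$.

\textit{Side $f=1$.} Here $d\geq1$ and $\av{r^2}=1+\eps$. Inserting $d|\cos\theta|\leq s\leq d-\sin^2\theta/(2d)$ in (\ref{disk}), we get $\av r\leq2d/3+1/(2d)$ and $\av{\cos\theta}\geq8/(3\pi d)$. Hence
\begin{align*}
\av{E_S}&=\frac{3\eps}4+\frac12-\av r\geq\frac{3d^2}8+\frac12-\frac{2d}3-\frac1{2d},\\
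\av{E_P}&=\frac\eps4+\frac{\eps^2}6-\av{\cos\theta}\leq\frac{d^2}8+\frac{d^4}{24}-\frac8{3\pi d}.
\end{align*}
Both bounds increase with $d$. At $d=3/2$ they equal $1/96>0$ and $63/128-16/(9\pi)<0$. Thus $\av{E_P}<0$ for $d\leq3/2$, and $\av{E_S}>0$ for $d\geq3/2$.

Along $f=f_0$, the vector goes from the third quadrant to the first and avoids the closed fourth quadrant. Along $f=1$, it returns and avoids the closed second quadrant. So it winds once around the origin, and it must vanish inside the rectangle. By (i), $E_T>0$ at that point. \epf

\subsection{Poincar\'e section statistics}

We return to the sampling of Ref.~\onlinecite{Sousa18}. Let $\operatorname{osc}G$ be the difference between the supremum and the infimum of $G$ on the energy surface.

\begin{theorem}\label{th:section}
(i) Let $\Delta=(1-f)(\pi+\sqrt{2\eps})/\eps$. If $\Delta<1$, every bounded observable satisfies
\begin{equation}\label{compare}
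\big|[G]-\av G\big|\leq\frac{\Delta}{1-\Delta}\operatorname{osc}G .
\end{equation}

(ii) As $(\eps,f)\to(0,0)$,
\begin{equation}\label{law}
[E_C]=f-\frac{18}{77}E_T^2+o(f+E_T^2).
\end{equation}
\end{theorem}

\pf (i) The coordinate $w=z-1$ obeys $\ddot w+w=-a(1-\cos\theta)$. Let $\psi$ be the polar angle of the point $(w,-\dot w)$. It is defined at all times for almost every trajectory, and
\begin{equation*}
\dot\psi=1+h,\qquad h=\frac{a(1-\cos\theta)\,w}{w^2+\dot w^2}.
\end{equation*}
The mean of $|w|/(w^2+\dot w^2)$ over $\phi$ is $(w^2+2K)^{-1/2}\leq(2K)^{-1/2}$. By (\ref{ray}), along each ray,
\begin{equation*}
\int\frac{r\,dr}{\sqrt{2K}}\leq\sqrt{\max(c,0)}+\pi\max(b,0)\leq\sqrt{2\eps}+\pi .
\end{equation*}
Integrating over $\theta$ and using (\ref{area}), we obtain $\av{|h|}\leq\Delta$.

The section is $\psi=\pi/2$ modulo $2\pi$, and $\dot\psi=1$ there. So the number $\nu_\tau$ of crossings of $\Sigma$ during $[0,\tau]$ differs from $(2\pi)^{-1}\int_0^\tau(1+h)\,dt$ by at most one. The flux of the Liouville measure through $\Sigma$ is $dx\,dp_x$. Hence any bounded $I$ that is constant along trajectories satisfies
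\begin{equation*}
\tau\int_\Sigma I\,dx\,dp_x=2\pi A\,\av{I\nu_\tau}=\tau A\,\av{I(1+h)}+O(1).
\end{equation*}
In particular, invariant null sets meet $\Sigma$ in zero area, so $[G]$ is well defined. Let $\tau\to\infty$, and take $I=\overline G$ and $I=1$. Since $\av{\overline G}=\av G$, this gives
\begin{equation*}
[G]-\av G=\frac{\av{(\overline G-\av G)\,h}}{1+\av h},
\end{equation*}
and (\ref{compare}) follows.

(ii) As in Theorem~\ref{th:single}, it suffices to consider $\lambda\to0$, and we only need the distribution of $u_0$. The section is the region $p_x^2+(r-1)^2+2f(r-1)<\delta^2$, with $r=\sqrt{1+x^2}$. In the variables $X=x/\sqrt\delta$ and $P=p_x/\delta$, it converges to $P^2+X^4/4<1$. Moreover, $p_\theta=z\dot x-x\dot z$ gives $u_0=P+O(\sqrt\delta)$. The limiting density of $u_0$ is thus proportional to $(1-u_0^2)^{1/4}$. Its second and fourth moments are $2/7$ and $12/77$. Averaging (\ref{single}) gives the coefficient $6/7-12/11=-18/77$. \epf

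At $f=1$ we have $\Delta=0$, and Theorem~\ref{th:exact} gives the section averages exactly. For large $\eps$, $\Delta=O(\eps^{-1/2})$, while $\operatorname{osc}E_S=O(\eps)$ and the other two oscillations are $O(\eps^2)$. Hence (\ref{large}) also holds for the section averages, for every $f$.

For $f$ near $1$, we combine (\ref{compare}) with (\ref{large}), the simplicity of the zero in Theorem~\ref{th:weak}, and Theorem~\ref{th:single}(i) for $E_T\leq0$. Together they show that $[E_C]$ has the sign of $E_0(f)-E_T$ outside a strip $|E_T-E_0(f)|\leq C(1-f)$, for some constant $C$.

Near the origin, (\ref{law}) places the sign change at $f\sim(18/77)E_T^2\approx0.234E_T^2$, with no constant or linear term. At the other end of the curve, $f/E_T^2\approx0.216$. These two ratios are close, which is consistent with the success of a quadratic fit in Ref.~\onlinecite{Sousa18}.

The coefficient near the origin depends on the sampling. For the Liouville measure, $(\xi,\zeta,u)$ becomes uniform on the unit sphere. The moments of $u_0$ are then $1/3$ and $1/5$, and (\ref{single}) gives $f\sim(2/5)E_T^2$, in agreement with Theorem~\ref{th:weak}. Reference~\onlinecite{Tarigo} draws $(x,z,p_z)$ at random. A uniform draw of these variables is the Liouville measure weighted by $|p_x|$. After averaging over $\theta$, this weight becomes proportional to $\sqrt{1-\xi^2}$ in the limit. The moments are then $3/8$ and $15/64$, and $f\sim(33/64)E_T^2$.

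\section{Conclusions}
\label{sec:concl}

We obtained the Liouville averages of the spring, pendulum and coupling energies for all energies and all values of $f$. The formulas require neither ergodicity nor the integration of trajectories. From them we proved that the average coupling vanishes on exactly one smooth curve, that the normalized coupling is $1/2$ at zero energy, and that there is a point where the coupling term holds the whole average energy.

For stiff springs at low energy, we determined the average coupling on every trajectory. The weak coupling curve is asymptotically a parabola there, and its coefficient is $18/77$, $2/5$ or $33/64$ according to how the initial conditions are drawn. Numerical maps based on different samplings should therefore not be expected to agree in this region.

Theorems~\ref{th:exact}--\ref{th:strong} concern the Liouville measure. For the Poincar\'e section, our results are exact at $f=1$ and asymptotically exact as $f\to1$, at high energy, and near the origin of the parameter space. Elsewhere we have only Theorem~\ref{th:single}(i) and, where $\Delta<1$, the bound (\ref{compare}). Whether the section average changes sign only once for every $f$ remains open, as does the uniqueness of the point with $n_C=1$.

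\end{document}
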